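\documentclass[12pt]{article}
\usepackage{latexsym,amsthm,amsfonts,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ra}{\rightarrow}

\title{A Short Proof that the Random Walk Path is Recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benjamini and Gurel-Gurevich
that the edges crossed by a simple random walk on a locally finite
graph almost surely form a recurrent graph. We test the path against
the ratio of the truncated Green function to the full one, and bound
the energy of this ratio by expanding a square.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph in which every degree is finite. The
degrees need not be bounded, and multiple edges are allowed. A simple
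random walk (SRW) $w_0,w_1,\dots$ starts at a vertex $w_0=o$ and at
each step crosses an edge chosen uniformly among those at its current
position. The graph is {\bf recurrent} if the walk a.s.\ returns to $o$
infinitely often, and {\bf transient} if not.

\bigskip
Write $PATH$ for the subgraph formed by the vertices and edges that the
walk uses. We give a new proof of the following theorem of Benjamini
and Gurel-Gurevich \cite{BGG}.

\begin{theo}\label{main}
With probability one, $PATH$ is a recurrent graph.
\end{theo}

\begin{itemize}

\item
The proof in \cite{BGG} is built on the voltage $v(x)$, the probability
of ever reaching $o$ from $x$. It bounds the squared increments of the
martingale $v(w_t)$ between two stopping times, allowing for the
overshoot when degrees are unbounded. This gives recurrence with
probability at least $1/4$, and a zero-one argument finishes the proof.

\item
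The simplest earlier proof we know is that of Benjamini, Gurel-Gurevich
and Lyons \cite{BGGL}; see also \cite[Chapter 9]{LP}. It uses
reversibility to express the expected crossing numbers through $v$. It
then subdivides edges along a level set of $v$, bounds the conductance
from that set to infinity through finite approximations, and applies
L\'evy's zero-one law. With further work it shows that the expected
crossing numbers themselves form a recurrent network. The method was
made quantitative in \cite{BGGS} and carried over to nonreversible
chains by Benjamini and Hermon \cite{BH}.

\item
These proofs cut the graph at levels of the voltage. We cut the walk at
a fixed time instead, and use the test function
$$
f_n(x)=\frac{\mbox{expected number of visits to $x$ up to time $n$}}
            {\mbox{expected total number of visits to $x$}}.
$$
It visibly has finite support and tends to $1$, and a three-line
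computation shows that its expected energy along the walk is at most
$1$. No martingale, stopping time, zero-one law or modification of the
graph is needed. As far as we know, this function has not been applied
to the problem before.

\item
The other ingredients are old. Bounding energy on $PATH$ by squared
increments along the walk comes from \cite{BGG}, and averaging this
bound with the Green function comes from \cite{BGGL}. Lemma
\ref{criterion} is a form of a standard recurrence test (compare
\cite[Section 2]{Wo}), and we prove it by the flow argument that also
appears in \cite{BGG,BGGL}. Dividing by a Green function before
computing an energy is in the spirit of the classical ground state
transform; see for instance \cite{KPP}.

\end{itemize}

The whole proof is in the next section. The last section, which is not
needed for Theorem \ref{main}, shows that the same argument gives the
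weighted versions from \cite{BGGL,BH}, for every transient Markov chain.

\section{Proof of Theorem \ref{main}}

Let $H$ be a connected graph with finite degrees, containing $o$.
Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$. For a function
$f$ on the vertices put
$$
df(e)=f(e^-)-f(e^+),\qquad D_H(f)=\sum_{e\in H} df(e)^2 .
$$
A \emph{unit flow} is a real function $\theta$ on the edges whose net
outflow is $1$ at $o$ and $0$ at every other vertex. The only fact we
take from electrical network theory is the classical flow criterion
\cite{TL} (see also \cite[Chapter 2]{LP}): \emph{$H$ is transient if
and only if it carries a unit flow with $\sum_e\theta(e)^2<\infty$.}

\begin{lemma}\label{criterion}
If there are finitely supported functions $f_n$ on $H$ with $f_n\ra 1$
pointwise and $\liminf_n D_H(f_n)<\infty$, then $H$ is recurrent.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $D_H(f_n)\le C<\infty$. If $H$ is
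transient, take a unit flow $\theta$ and a finite set $F$ of edges with
$C\sum_{e\notin F}\theta(e)^2\le 1/4$. Since $f_n$ has finite support,
we may collect the terms of $\sum_e\theta(e)\,df_n(e)$ by vertices, and
the coefficient of $f_n(x)$ is the net outflow at $x$. Applying
Cauchy--Schwarz to the edges outside $F$, we get
\begin{equation}\label{pairing}
f_n(o)=\sum_e\theta(e)\,df_n(e)\le
\sum_{e\in F}\theta(e)\,df_n(e)+\frac12 .
\end{equation}
The left side tends to $1$ and the right side to $1/2$, a contradiction.
\end{proof}

A unit flow on a subgraph is also a unit flow on $G$, so if $G$ is
recurrent then so is $PATH$. Assume then that $G$ is transient, and set
$$
g(x)=\sum_{t=0}^\infty \Prob(w_t=x),\qquad
g_n(x)=\sum_{t=0}^n \Prob(w_t=x),\qquad
f_n(x)=\frac{g_n(x)}{g(x)} .
$$
Here $0<g<\infty$, because $G$ is connected and transient. Thus
$f_n\ra1$ pointwise, and $f_n$ vanishes outside the finite ball of
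radius $n$ around $o$. If $p(x,y)$ denotes the transition probability,
then
\begin{equation}\label{step}
\sum_x g_n(x)p(x,y)=\sum_{t=1}^{n+1}\Prob(w_t=y)
\ge g_n(y)-\mathbf{1}_{\{y=o\}} .
\end{equation}
Let
$$
Q_n=\sum_{t=0}^\infty\bigl(f_n(w_{t+1})-f_n(w_t)\bigr)^2 .
$$

\begin{lemma}\label{energy}
$\Ex\, Q_n\le 1$ for every $n$.
\end{lemma}

\begin{proof}
Write $f=f_n$ and $S=\sum_x g(x)f(x)^2=\sum_x g_n(x)f(x)$, which is a
finite sum. Then
\begin{align*}
\Ex\sum_{t\ge0} f(w_t)^2&=S,\\
\Ex\sum_{t\ge0} f(w_{t+1})^2&=S-f(o)^2,\\
\Ex\sum_{t\ge0} f(w_t)f(w_{t+1})
 &=\sum_{x,y} g(x)f(x)\,p(x,y)f(y)\ \ge\ S-f(o),
\end{align*}
where the inequality follows from $gf=g_n$, (\ref{step}) and $f\ge0$.
Expanding the square gives $\Ex\,Q_n\le 2f(o)-f(o)^2\le 1$.
\end{proof}

Every edge of $PATH$ is crossed at least once, so
$D_{PATH}(f_n)\le Q_n$. By Lemma \ref{energy} and Fatou's lemma,
$\liminf_n Q_n<\infty$ a.s. On this event Lemma \ref{criterion} shows
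that $PATH$ is recurrent. This proves Theorem \ref{main}. \qed

\bigskip
\noindent{\bf Remark:} It is observed in \cite{BGG,BGGL} that finite
unions of paths are recurrent too. This also follows here, since $f_n$
is not random: for $k$ walks from $o$, coupled in any way, the expected
energy of $f_n$ on the union of their paths is at most $k$.

\section{Proof of Theorem \ref{main} for transient Markov chains}

Reversibility played no part in Lemma \ref{energy}. So let $w_t$ now be
any Markov chain on a countable set, with $w_0=o$ and transition
probabilities $p(x,y)$. Assume that the expected number of visits
$g(x)$ is finite for every $x$, as it is for a transient irreducible
chain, and let $V=\{x: g(x)>0\}$. For an unordered pair $e$ of states,
let $N(e)$ be the number of times $t$ with $\{w_t,w_{t+1}\}=e$. The
edges of $PATH$ are the pairs with $N(e)>0$.

A \emph{network} is a countable connected graph with conductances
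$c(e)>0$ whose sum at each vertex is finite. It is recurrent if the walk
that chooses edges in proportion to their conductances is recurrent.

\begin{theo}\label{chains}
The network on $V$ with conductances $\Ex\,N(e)$, pairs of conductance
zero being omitted, is recurrent. Almost surely $PATH$ is recurrent, both
with conductances $N(e)$ and with unit conductances.
\end{theo}

For walks on locally finite networks this is \cite[Theorem 2.1]{BGGL}.
For irreducible chains with a stationary measure it is
\cite[Theorem 1]{BH}, and that paper also gives a relaxation of the
stationarity assumption. We need no assumption of this kind.

\begin{proof}
The flow criterion of \cite{TL} holds for networks, with
$\sum_e\theta(e)^2/c(e)$ in place of $\sum_e\theta(e)^2$. Hence Lemma
\ref{criterion} holds for networks, with
$D_H(f)=\sum_e c(e)\,df(e)^2$. Indeed, by Cauchy--Schwarz $\theta$ is
absolutely summable over the edges at each vertex, which justifies the
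equality in (\ref{pairing}). The inequality holds once $F$ is chosen with
$C\sum_{e\notin F}\theta(e)^2/c(e)\le1/4$.

The chain may be able to reach infinitely many states in one step, so
we truncate differently. Take finite sets $V_n$ that contain $o$ and
increase to $V$, and put
$$
g_n(x)=\sum_{t=0}^\infty\Prob(w_t=x\ \mbox{ and }\ w_0,\dots,w_t\in V_n),
\qquad f_n=g_n/g .
$$
Then $f_n$ is supported in $V_n$, and $f_n\ra1$ on $V$ by monotone
convergence. We still have
$$
\sum_x g_n(x)p(x,y)\ge g_n(y)-\mathbf{1}_{\{y=o\}} :
$$
for $y\in V_n$ the Markov property gives equality, and for other $y$
the right side is $0$. So the proof of Lemma \ref{energy} applies word
for word. It gives $\Ex\,Q_n\le1$, and hence $\liminf_n Q_n<\infty$ a.s.

Each of the three weighted graphs in the theorem is connected. The total
conductance at $x$ is at most $2g(x)$ in the first, and at most twice
the number of visits to $x$ in the other two, so a.s.\ all three are
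networks. The energy of $f_n$ equals $\Ex\,Q_n$ in the first, equals
$Q_n$ in the second, and is at most $Q_n$ in the third. Lemma
\ref{criterion} applies in each case.
\end{proof}

\end{document}
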